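\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rema}[lemma]{Remark}
\newcommand{\Op}{\mathcal{O}p}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbF}{\mathbb{F}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfA}{\mathfrak{A}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Gal}{\mathrm{Gal}}
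\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Monodromy of dormant opers of higher level]{Monodromy of dormant opers of higher level \\ and of the generalized Verschiebung}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dormant $\PGL_2$-opers of level $N=1,2,\dots$ form a tower of generically \'etale coverings of the moduli stack of curves of genus $g\geq 2$, a hyperbolic analogue of the Igusa tower. We determine its monodromy, up to signs of permutations, in every characteristic $p\geq 5$. Each step of the tower has full symmetric monodromy, and the alternating groups at all the vertices of the associated tree act independently. We deduce that the Galois group of the generalized Verschiebung for rank $2$ bundles on the generic curve is the full symmetric group, and we obtain the same independence for its iterates. As an application, Frobenius-periodic bundles have density zero over large finite fields, on average over the curve.
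\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

\subsection{}
Let $k$ be an algebraically closed field of characteristic $p\geq5$, and let $g\geq2$. A {\it dormant $\PGL_2$-oper of level $N$} on a curve is a projective structure whose transition maps are M\"obius transformations with $p^N$-th powers as coefficients. For $N=1$ these are the dormant indigenous bundles of $p$-adic Teichm\"uller theory (cf.~\cite{Moc}). Higher levels were studied by Y.~Hoshi \cite{Hos} and, on pointed curves, by Y.~Wakabayashi \cite{Wak2}, who proposed to develop their enumerative geometry.

The counting problem has since been solved (cf.~\cite{Wak1}, \cite{Wak3}, \cite{KoWa}, \cite{Zha}). Let $T_N$ be the set of such opers on the geometric generic curve of genus $g$, and let $T_0$ be a point. Reduction of level makes $\coprod_N T_N$ a rooted tree, so we may speak of {\it parents}, {\it children} and {\it siblings}. The root has
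\[
M=\frac{p^{g-1}}{2^{2g-1}}\sum_{i=1}^{p-1}\sin^{2-2g}\Big(\frac{\pi i}{p}\Big)
\]
children, and all the other vertices have the same number $D$ of children. For $g=2$ we have $M=(p^3-p)/24$ and $D=(p^3+2p)/3$.

The present paper concerns the Galois group of this enumerative problem, that is, the geometric monodromy group $G_N$ acting on $T_N$. It is a subgroup of the iterated wreath product $\mfS_D\wr\cdots\wr\mfS_D\wr\mfS_M$. In genus $1$ the corresponding group is $(\mbZ/p^N\mbZ)^\times/\{\pm1\}$, by Igusa's theorem. In higher genus, the previous results concern transitivity. S.~Mochizuki proved the irreducibility of the moduli stack for $N=1$ (cf.~\cite[Chap.\,II, Theorem 2.8]{Moc}), and irreducibility for all $N$ is the main theorem of \cite{Wak4}. Our first result shows that, apart from signs, the tree structure is the only constraint on the monodromy.

\begin{intthm}[cf.~\S\,\ref{SSA}]\label{ThA}
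\begin{itemize}
\item[(i)] We have $G_1=\mfS_M$.
\item[(ii)] For $N\geq2$, the stabilizer in $G_N$ of any vertex of $T_{N-1}$ acts on its children as $\mfS_D$.
\item[(iii)] For $N\geq2$, the kernel of $G_N\to G_{N-1}$ contains every element of $\mfS_D^{\,T_{N-1}}$ whose signs have product $1$ over each full set of siblings in $T_{N-1}$. In particular, it contains the whole product $\mfA_D^{\,T_{N-1}}$ of alternating groups.
\end{itemize}
\end{intthm}

Thus the index of $G_N$ in the iterated wreath product is a power of $2$, and it is at most $2$ for $N=2$. No dormant $\PGL_2$-oper on the generic curve can be expressed by radicals. We do not decide whether the remaining sign characters satisfy relations, and we do not treat $p=3$.

\subsection{}
For a curve $X$ of genus $g$, let $SU_X$ be the moduli space of stable rank $2$ bundles with trivial determinant. Pull-back by the $N$-th relative Frobenius morphism defines the {\it generalized Verschiebung}
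\[
\Ver_N:SU_{X^{(N)}}\dashrightarrow SU_X .
\]
For general $X$ it is generically \'etale of degree $D^N$. The degree was found in \cite{Oss} and \cite{LaPa} for $g=2$, and in \cite{KoWa} for all $g$. Let $\Gamma_N$ be the monodromy group of $\Ver_N$ on the geometric generic curve.

\begin{intthm}[cf.~\S\,\ref{SSB}]\label{ThB}
We have $\Gamma_1=\mfS_D$. For every $N\geq2$, the kernel of $\Gamma_N\to\Gamma_{N-1}$ contains the product of $D^{N-1}$ copies of $\mfA_D$.
\end{intthm}

A bundle is {\it Frobenius-periodic} if it is isomorphic to its pull-back by some iterate of the absolute Frobenius morphism. Such bundles come from representations of the \'etale fundamental group (cf.~\cite{LaSt}), and they are Zariski dense in the moduli space (cf.~\cite{DuMe}). They are nevertheless rare. Below, a curve $X$ is counted with weight $1/\sharp\mathrm{Aut}(X)$, and $m\to\infty$ with $p$ and $g$ fixed.

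\begin{intthm}[cf.~\S\,\ref{SSC}]\label{ThC}
\begin{itemize}
\item[(i)] The proportion of genus $g$ curves over $\mbF_{p^m}$ that carry a dormant $\PGL_2$-oper of level $N$ defined over $\mbF_{p^m}$ is at most $3/(N+3)+o(1)$.
\item[(ii)] Among the pairs consisting of such a curve $X$ and a point of $SU_X(\mbF_{p^m})$, where $X$ now ranges over all genus $g$ curves over $\mbF_{p^m}$, the proportion of Frobenius-periodic bundles tends to $0$.
\end{itemize}
\end{intthm}

\subsection{}
As in \cite{Har}, we prove primitivity and exhibit a transposition. As in \cite{Vak}, we obtain subgroups of the monodromy group by degeneration. The difficulty is that a ramification point on one component of a stable curve is shared by a great many sheets. We separate these sheets by means of the conormal vector of the branch divisor. This is a quadratic differential, killed by a Cartier operator attached to each sheet that ramifies. Its leading terms on elliptic components turn out to determine the sheet.

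We do not use \cite{Wak4}. That paper quotes from \cite{Wak3} the finiteness of the moduli stack over $\Mb_{g,r}$, whereas the current version of \cite{Wak3} asserts finiteness only near totally degenerate curves (see also Remark \ref{Rfin}). The transitivity that we need is proved in \S\,\ref{S2}.

\section{Charts and Higgs fields}\label{S1}

We first list the known results that will be used. We then describe the cotangent map of the moduli stack in terms of function fields. Throughout, {\bf oper} means dormant $\PGL_2$-oper, and $K$ denotes an algebraically closed extension of $k$. Discrete valuation rings are assumed to be complete $k$-algebras with algebraically closed residue field.

\subsection{The moduli stacks}
The {\bf color} of an oper of level $N$ at a marked point is twice its radius. It lies in $(\mbZ/p^N\mbZ)^\times/\{\pm1\}$, and the color $\pm1$ is called {\bf trivial}. Let $\Op_N\to\Mb_{g,r}$ be the stack of opers of level $N$, with arbitrary colors, on pointed stable curves. Put $\Op_0:=\Mb_{g,r}$.

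\begin{itemize}
\item[(O1)] $\Op_N$ is a smooth Deligne-Mumford stack of finite type and pure dimension $3g-3+r$. It is affine over $\Mb_{g,r}$, and finite \'etale over a neighborhood of every totally degenerate curve (cf.~\cite[Theorems B and C]{Wak3}). Hence it is finite \'etale near the generic point of every boundary stratum.
\item[(O2)] Its pull-back by a clutching morphism is the disjoint union, over the colors at the nodes, of the products of the stacks attached to the components (cf.~\cite[Theorem B]{Wak3}).
\item[(O3)] On the $3$-pointed line there is at most one oper with given colors. It exists if and only if, for each $j\leq N$, the odd representatives $\lambda_i\in(0,p^j)$ of the colors modulo $p^j$ satisfy
\[
|\lambda_1-\lambda_2|<\lambda_3<\lambda_1+\lambda_2,\qquad \lambda_1+\lambda_2+\lambda_3<2p^j
\]
(cf.~\cite[Chap.\,10]{Wak3}).
\item[(O4)] For fixed colors, $\Op_1$ is finite and flat over $\Mb_{g,r}$, and it is irreducible if nonempty (cf.~\cite[Chap.\,II, Theorem 2.8]{Moc}).
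\end{itemize}

\subsection{Digits}
Let $j\geq0$. We always write $Q:=p^j$. Let $\lambda'\in(0,pQ)$ be the odd representative of a color of level $j+1$. If $j=0$, its {\bf digit} is $(\lambda'-1)/2$, and we put $b:=p-2$. If $j\geq1$, its digit is $a=\lfloor\lambda'/Q\rfloor$, and we put $b:=2p-2$. In the latter case, with $\lambda\in(0,Q)$ the odd representative at level $j$, we have
\[
\lambda'=aQ+\lambda\quad(a\text{ even}),\qquad \lambda'=(a+1)Q-\lambda\quad(a\text{ odd}).
\]
The digits are the integers in $[0,b/2]$. A triple of digits is {\bf admissible} if $|a_1-a_2|\leq a_3\leq a_1+a_2$ and $a_1+a_2+a_3\leq b$.

\begin{lemma}\label{Ldigit}
\begin{itemize}
\item[(i)] The children of an oper of level $j$ on a totally degenerate curve correspond to the labelings of its dual graph by digits that are admissible at every vertex.
\item[(ii)] On the generic $1$-pointed elliptic curve there are $\mu/2$ opers of level $1$ with even color $\mu\in(0,p)$, and there is exactly one oper of color $2$ at each level.
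\item[(iii)] On the same curve, take an oper of level $j\geq1$ with even color $\mu\in(0,Q)$, and let $\nu\in\mbF_p$. The number of its children of color $\mu-\nu Q$ is $p$ for $\nu=1$ and is less than $p$ for $\nu\neq1$. It is $3$ for $\nu=-2$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j=0$, (i) restates (O2) and (O3). Let $j\geq1$. Sign changes and even translations preserve the arrangement of planes $\pm x_1\pm x_2\pm x_3\in2\mbZ$. By (O3), the points $(\lambda_i/Q)_i$ and $(\frac12,\frac12,\frac12)$ lie in the same chamber. Hence so do $(\lambda_i'/Q)_i$ and $(a_i+\frac12)_i$, which gives (i).

Now apply (i) to a loop with one leg of digit $a$. The number of labelings is $(p-1)/2-a$ for $j=0$ and $p-2\lceil a/2\rceil$ for $j\geq1$. The values $\nu=1,-2,0$ correspond to $a=0,p-3,p-1$. This gives (ii) and (iii).
\end{proof}

In particular, $M$ and $D$ are the numbers of admissible labelings of a trivalent graph of genus $g$ for $b=p-2$ and $b=2p-2$ respectively. Both are at least $5$.

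\subsection{Charts}\label{SSchart}
We use the following description of opers over a noetherian local ring with algebraically closed residue field. Away from the nodes, an oper of level $N$ is an atlas of functions $\phi$, called {\bf charts}. They are \'etale at unmarked points. Along a marked section $w=0$ of color $\pm\lambda$ they have the form $(\text{unit})\cdot w^\lambda$. On unmarked overlaps they differ by sections of $\PGL_2(\mcO_{X^{(N)}})$.

At unmarked points this is Cartier descent (cf.~\cite[Theorem A]{Hos}). At a marked point, the underlying $\mathcal D$-module is a sum of two standard modules of rank $1$, and the Hodge line is spanned by a pair of units (cf.~\cite[\S\,3]{Wak2}, \cite[Chap.\,4]{Wak3}). Conversely, an atlas gives an oper by the pull-back construction of \cite[\S\,6.1]{Wak2}.

For a smooth curve with function field $\mcK$, let $\mcK_N\subseteq\mcK$ be the function field of $X^{(N)}$. We then call every element of the orbit $\PGL_2(\mcK_N)\phi$ a chart. Marked points of trivial color may be added or forgotten freely.

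\begin{lemma}\label{Lconn}
Let $u$ be an oper of level $j\geq1$ on a smooth pointed curve $X$ over $K$ or over a discrete valuation ring. At each marked point choose a representative $\lambda\in(0,Q)$ of the color.
\begin{itemize}
\item[(i)] The \'etale charts, together with the charts $(\text{\rm unit})\cdot w^\lambda$, are the fiber coordinates of a $\mbP^1$-bundle $P$ on $X^{(j)}$. The equation $\phi=0$ defines a point $y$, the {\bf flag}, over each marked point.
\item[(ii)] The children of $u$ correspond bijectively to the logarithmic connections on $P$ with zero $p$-curvature whose residues fix the flags. Let $S$ be the residue at a marked point and $n\neq0$ a nilpotent element fixing $y$. Then $[S,n]=\nu n$ for some $\nu\in\mbF_p$, and the child has color $\lambda-\nu Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\phi$ and $(a_1\phi+a_2)/(a_3\phi+a_4)$ both have order $\lambda$, where $a_i\in\mcK_j$. Comparing orders modulo $Q$ gives $\ord a_2>\ord a_1=\ord a_4\leq\ord a_3$. So the transformation is regular and fixes $y$. This proves (i).

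The charts of a child are first integrals of a rational connection on $P$ with zero $p$-curvature, regular at unmarked points. Put $W:=w^Q$. If the child has a chart $\phi'$ of order $\lambda-\nu Q$, then $W^\nu\phi'$ is a fiber coordinate. So the connection is logarithmic with the stated residue. Conversely, such a connection has, by its local normal form, a first integral $W^{-\nu}\psi$, where $\psi$ is a fiber coordinate vanishing at $y$. These and the horizontal fiber coordinates at unmarked points form an atlas of level $j+1$.
\end{proof}

\begin{lemma}\label{LIgusa}
The opers of level $N$ with trivial color on the generic $1$-pointed elliptic curve are permuted transitively by monodromy. For $N=1$ their stack is finite \'etale over the ordinary locus, and each of them has there a chart $\phi$ with $d\phi/\phi$ invariant.
\end{lemma}
\begin{proof}
Let $E$ be ordinary, and let $L$ be a line bundle of order $p^N$ on $E^{(N)}$. Its pull-back to $E$ is trivial. This yields a function $\phi$ whose divisor is divisible by $p^N$, and $d\phi/\phi$ is a nonzero invariant form. Dividing $\phi$ by $p^N$-th powers gives an \'etale atlas. The associated bundle $\mbP(\mcO\oplus L)$ determines $L^{\pm1}$. We obtain $p^{N-1}(p-1)/2$ opers, which is the generic number by Lemma \ref{Ldigit}. Now apply (O4) and Igusa's theorem (cf.~\cite[Corollary 12.6.2]{KaMa}).
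\end{proof}

\subsection{Higgs fields}
Let $u$ be an oper of level $j\geq1$ on a smooth pointed curve, with chart $\phi$. The spaces
\[
\mfg_u:=\{(a_0+a_1\phi+a_2\phi^2)\,\partial_\phi \mid a_i\in\mcK_j\},\qquad \mcH_u:=\mfg_u\cdot(d\phi)^{Q}
\]
do not depend on $\phi$. Elements of $\mcH_u$ are called {\bf Higgs fields}. They are rational $(Q-1)$-differentials on $X$, and also rational sections of $\mathrm{ad}(P)\otimes\Omega$ on $X^{(j)}$. The invariant form $a_0a_2'+a_2a_0'-\frac12a_1a_1'$ on $\mfg_u$ gives a pairing $\langle\ ,\ \rangle:\mcH_u\times\mfg_u\to\Omega_{\mcK_j}$.

For a rational quadratic differential $q$, define $\theta_u(q)\in\mcH_u$ by $\langle\theta_u(q),\xi\rangle=C^j(q\xi)$, where $C^j:\Omega_\mcK\to\Omega_{\mcK_j}$ is the iterated Cartier operator. If $q=\sum_{0\leq i<Q}f_i\phi^i\,d\phi^2$ with $f_i\in\mcK_j$, then
\begin{equation}\label{Etheta}
\theta_u(q)=(f_{Q-3}-2f_{Q-2}\phi+f_{Q-1}\phi^2)\,d\phi^{Q-1}.
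\end{equation}
So $\theta_u$ preserves regularity at unmarked points. For $j=0$, let $\mcH_u$ be the space of rational quadratic differentials, and put $\theta_u(q):=q$ and $\langle q,\xi\rangle:=q\xi$.

\begin{defi}
Let $v$ be a child of $u$. An element $\sigma\in\mcH_u$ is {\bf $v$-exact} if $\langle\sigma,\xi\rangle$ is an exact differential of $\mcK_j$ for all $\xi\in\mfg_v$. Thus $\theta_u(q)$ is $v$-exact if and only if $\theta_v(q)=0$.
\end{defi}

The {\bf order} of a differential $f\cdot(dw/w)^m$ at $w=0$ will always mean $\ord f$. In particular, a regular nonvanishing $m$-differential has order $m$.

\begin{lemma}\label{Lorder}
Let $u$ have level $j$, and let its child $v$ have a chart $w^\lambda$, where $w$ is a formal parameter at a point. Expand differentials in powers $w^i$ times a power of $dw/w$.
\begin{itemize}
\item[(i)] If $j\geq1$, only the exponents $i\equiv0,\pm\lambda \pmod Q$ occur in a Higgs field. The map $\theta_u$ keeps exactly these terms of $q$, multiplying each by a nonzero constant.
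\item[(ii)] No exponent $i\equiv0,\pm\lambda\pmod{pQ}$ occurs in a $v$-exact element.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), substitute $\phi=w^\lambda$ in \eqref{Etheta}. For (ii), write the element as $\theta_u(q)$ and apply the same formula to $\theta_v(q)=0$.
\end{proof}

\begin{lemma}\label{Lcot}
Let $v\in\Op_N(K)$ lie over a smooth pointed curve, and let $q$ be a cotangent vector of $\mcM_{g,r}$ at that curve. The pull-back of $q$ to $\Op_N$ vanishes at $v$ if and only if $\theta_v(q)=0$.
\end{lemma}
\begin{proof}
The charts of a first-order deformation of $v$ trivialize the deformed pointed curve locally. Since they differ by sections of $\PGL_2(\mcO_{X^{(N)}})$, the Kodaira-Spencer cocycle takes values in $\mfg_v$. If $\theta_v(q)=0$, then $q\xi$ has no residues for $\xi\in\mfg_v$, so $q$ kills this cocycle.

Conversely, let $x$ be an unmarked point and $\xi\in\mfg_v$. Regluing a neighborhood of $x$ by $1+\epsilon\xi$ deforms the curve together with its atlas. If the pull-back of $q$ vanishes, we get $\mathrm{Res}_x(q\xi)=0$ for all $\xi\in\mfg_v$. As $\mfg_v$ is a $\mcK_N$-vector space, it follows that $C^N(q\xi)=0$.
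\end{proof}

Consider a pointed stable curve with smooth generic fiber over a discrete valuation ring $R$, and a smooth component $C$ of the special fiber. A nonzero rational $m$-differential $\sigma$ can be scaled so that its reduction to $C$ is defined and nonzero. We call this reduction the {\bf leading term} $\sigma_C$.

\begin{lemma}\label{Lspec}
\begin{itemize}
\item[(i)] Let $v\in\Op_{j+1}(R)$ have parent $u$. If $\sigma\in\mcH_u$ is $v$-exact, then $\sigma_C\in\mcH_{u|_C}$ is $v|_C$-exact. If $\theta_v(q)=0$, then $\theta_{v|_C}(q_C)=0$. If $\theta_{u|_C}(q_C)\neq0$, then it is the leading term of $\theta_u(q)$.
\item[(ii)] Suppose that $\sigma$ is regular on the generic fiber. Then $\sigma_C$ is regular away from the nodes. At a node joining $C$ to $C'$, the orders of $\sigma_C$ and $\sigma_{C'}$ have nonnegative sum.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a chart $\phi$ of $v$ that is \'etale at the generic point of $C$. The local ring there is free over that of the $(j+1)$-st twist, with basis $\phi^i$ $(0\leq i<pQ)$. The conditions in (i) say that certain coefficients in this basis vanish, and \eqref{Etheta} commutes with reduction. This proves (i). The first claim of (ii) follows from normality. The sum in the second claim is the number of zeros of $\sigma$ in the open annulus reducing to the node.
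\end{proof}

\section{Primitivity}\label{S2}

In this section we prove that each step of the tower has primitive monodromy.

\subsection{The $4$-pointed projective line}
We show that two components would have to meet, because the difference of two connections is a section of a positive line bundle. Some care is needed where connections tend to infinity.

\begin{prop}\label{P04}
Let $u$ be the oper of level $j\geq0$ with trivial colors on $(\mbP^1;0,1,\infty,t)$, given by the coordinate $x$. The absolute Galois group of $k(t)$ is transitive on the children of $u$ with any prescribed colors.
\end{prop}
\begin{proof}
For $j=0$ this is (O4). Let $j\geq1$, and write the odd representatives of the prescribed colors as $\lambda_i=m_iQ\pm1$ with $m_i\in[0,p-1]$ even. The bundle of $u$ is trivial, with flags $0,1,\infty,t$.

{\it Step 1.} A {\it flagged bundle} will mean a $\mbP^1$-bundle on a smooth $4$-pointed line, whose sections have even self-intersection, with a flag over each marked point. Call it {\it good} if it is the Hirzebruch surface $\Sigma_0$ with no three flags on one constant section, or $\Sigma_2$ with no flag on the negative section. Good bundles form a smooth stack, in which $\Sigma_2$ occurs along a smooth divisor.

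The cross-ratio $\rho$ of the flags is a morphism to $\mbP^1$ on the $\Sigma_0$ locus. If a constant section through two flags degenerates inside $\Sigma_2$, its limit is the negative section plus one fiber, so the limit bundle is not good. Hence, near the $\Sigma_2$ locus, the divisor of $\rho$ is supported on that locus. It follows that $\rho$ extends to a morphism on the stack of good bundles.

{\it Step 2.} Let $P'$ be a flagged bundle on $X^{(j+1)}$, with fiber coordinate $\phi'$ vanishing at the $i$-th flag. Pull it back to $X^{(j)}$ and reglue at the $i$-th point $W=0$ by the coordinate $\phi=(\phi'/W^{m_i})^{\pm1}$, with flag $\phi=0$. We obtain a flagged bundle $V(P')$ with a logarithmic connection of zero $p$-curvature. This construction works in families. It is inverted by the local normal form and Cartier descent, as in Lemma \ref{Lconn}. It takes the bundle of a child to the bundle of $u$ with the corresponding connection.

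For a section $s$, let $I(s)$ be the set of flags on $s$. For weights $\beta_i$ put
\[
d(s):=s^2+\sum_{i\notin I(s)}\beta_i-\sum_{i\in I(s)}\beta_i .
\]
Parabolic semistability means that $d(s)\geq0$ for all $s$. Use the weights $\lambda_i/(pQ)$ on $P'$ and $1/Q$ on $V(P')$. The horizontal sections $s$ of $V(P')$ correspond to the sections $s'$ of $P'$, and $d(s)=p\,d(s')$. The bundle of $u$ is semistable, and hence so is the bundle of every child.

If $P'$ is semistable, then $V(P')$ is good. Indeed, otherwise it has a section $s$ with $s^2\leq0$ and $\sharp I(s)>s^2+2$, and then $d(s)<0$. The second fundamental form of $s$ is a section of a line bundle of degree $s^2+2$ vanishing on $I(s)$. So $s$ is horizontal, a contradiction.

Let $\mathcal Z$ be the stack of pairs $(t,P')$, with $t\neq0,1,\infty$ and $P'$ semistable, such that $\rho(V(P'))=t$. The ambient smooth stack and the function $\rho\circ V$ are pulled back along $t\mapsto t^Q$. So the equation has nonzero derivative in $t$, and $\mathcal Z$ is smooth. On the open substack where $V(P')$ is $\Sigma_0$, the geometric generic fiber over the $t$-line is the set of children under consideration.

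{\it Step 3.} The difference of two children $\nabla_1\neq\nabla_2$ is a Higgs field with nilpotent residues fixing the flags. Use for a moment a coordinate in which all marked points $x_i$ are finite. By \eqref{Etheta}, $\theta_u$ sends $\sum c_i\,dx^2/(x-x_i)$ to the Higgs field with residues $c_i(x-x_i)^2\partial_x$. Hence $\nabla_2-\nabla_1=\theta_u(q_{12})$ for a unique cotangent vector $q_{12}$ of $\mcM_{0,4}$. Moreover, $\theta_u(dt)$ is Serre dual to $\pm d\rho$.

Suppose that $q_{12}$, as a section of $\Omega_{\Mb_{0,4}}(\log)$, vanishes at some place, with valuation ring $R$. We claim that $\nabla_1$ and $\nabla_2$ are Galois conjugate.

If the place lies over the boundary, both children extend over $R$ by (O1). Their connections are congruent at the generic point of each special component, so they have the same reduction by (O2). This contradicts \'etaleness.

So the place lies over $\mcM_{0,4}$. After enlarging $R$, the bundle of $\nabla_1$ has a semistable model $\mcP'$ (cf.~\cite{MeSe}). Then $\mcP=V(\mcP')$ is a good model of the bundle of $u$. By Step 1, $d\rho$ is an $R$-valued linear form on the first-order deformations of $\mcP$. By duality, $\theta_u(dt)$ is integral on $\mcP$. Thus $\nabla_2$ is integral on $\mcP$ and congruent to $\nabla_1$. The two children give $R$-points of $\mathcal Z$ with the same special point. Since $\mathcal Z$ is smooth, they lie on the same irreducible component, which proves the claim.

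Finally, suppose that there are two orbits. The product of the $q_{12}$, over $\nabla_1$ in the first and $\nabla_2$ in the second, is a nonzero rational section of a positive power of $\Omega_{\Mb_{0,4}}(\log)\cong\mcO(1)$. It has a zero, contrary to the claim.
\end{proof}

\subsection{Labeled graphs}
Fix $j\geq0$, and consider connected trivalent graphs with admissible labelings by digits. Two of them are {\bf adjacent} if they become isomorphic after contracting in each one edge that is not a loop. They are {\bf linked} if they are joined by a chain of adjacencies.

\begin{lemma}\label{Llink}
\begin{itemize}
\item[(i)] All labeled trees with given legs $a_1,\dots,a_r$ are linked.
\item[(ii)] In genus $g\geq2$ and without legs, all labeled graphs having a digit outside $\{0,b/2\}$ are linked. So are all those whose digits lie in $\{0,b/2\}$ and are not all $0$.
\end{itemize}
\end{lemma}
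\begin{proof}
(i) Let $[c,a]_*$ be the nonempty interval of digits $d$ with $(c,a,d)$ admissible. Its endpoints move by at most $1$ when $c$ moves by $1$. If $0<a<b/2$, then $[c,a]_*$ meets $[c+1,a]_*$. The three resolutions of a $4$-valent vertex have equally many labelings, by (O1). Hence the digits that can occur on one leg of a tree, the other legs being given, form an interval independent of the shape of the tree.

We use induction on $r$. Every labeled tree is linked to one in which the first two legs meet an edge, of digit $c$ say. By induction, its class depends only on $c$, and $c$ ranges over an interval. Suppose that $c$ and $c+1$ both occur. Then some other leg, say the third, has $0<a_3<b/2$. The intervals $[c,a_3]_*$ and $[c+1,a_3]_*$ and the interval determined by $a_4,\dots,a_r$ meet pairwise. So they have a common point, which gives two adjacent trees with digits $c$ and $c+1$.

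(ii) Let $F(a_1,\dots,a_g)$ consist of $g$ loops with digits $a_i$, attached to a tree labeled by $0$. By (i), a labeled graph is linked to $F(a_1,\dots,a_g)$, where the $a_i$ are the digits outside any spanning tree. Applying this to a theta graph with $g-2$ loops attached, we may replace $a_2$ by any $c$ such that $(a_1,a_2,c)$ is admissible. The Euclidean algorithm then leads to $F(d,0,\dots,0)$. If $0<d<b/2$, we pass through $(d,d)$ and $(d,1)$ to reach $d=1$. Finally, adjacency preserves the property that all digits are $0$, and also the property that all digits lie in $\{0,b/2\}$.
\end{proof}

\begin{prop}\label{Pprim}
For each $j\geq0$, the group $G_{j+1}$ is transitive on $T_{j+1}$, and the stabilizer of a vertex of $T_j$ acts primitively on its children.
\end{prop}
\begin{proof}
We work over the open substack of $\Mb_g$ where $\Op_1,\dots,\Op_{j+1}$ are finite \'etale, and take a totally degenerate curve as base point. By induction on $j$, it suffices to treat the vertex of $T_j$ all of whose colors are trivial. Its children are labelings of the dual graph. Let $o$ be the zero labeling.

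By Proposition \ref{P04} and (O2), adjacent labelings lie on one irreducible curve of $\Op_{j+1}$. This curve lies over a curve of trivially colored parents, which also lifts to a curve joining the zero labelings. Hence linked labelings, paired with $o$, lie in one connected component of $\Op_{j+1}\times_{\Op_j}\Op_{j+1}$. In other words, they lie in one orbit of the stabilizer of $o$. Moreover, all the graphs $F(d,0,\dots,0)$ lie in one component of $\Op_{j+1}$, by Lemma \ref{LIgusa}. Together with Lemma \ref{Llink}, this proves transitivity.

For $j=0$, $b/2$ is not an integer, so the action is $2$-transitive. Let $j\geq1$. There are $2^g$ labelings with digits in $\{0,p-1\}$. So a block containing $o$ has $1$, $2^g$, $D-2^g+1$ or $D$ elements, and it suffices to show that $D$ is odd. Take a trivalent graph without bridges. Its cycle group $\mbF_2^{\,g}$ acts on the labelings, by $a\mapsto p-1-a$ along a cycle. The only fixed labeling has all digits equal to $(p-1)/2$. Hence $D$ is odd.
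\end{proof}

\section{Opers on a pointed elliptic curve}\label{S3}

Let $(E,O)$ be an elliptic curve with invariant form $\varpi$ and dual vector field $\partial$. We call $E$ {\bf generic} if its modulus is transcendental over $k$. Orders are taken at $O$. In this section we show that suitable exact Higgs fields determine the child, and we find a simple branch point at every level.

\subsection{Quadratic differentials}
Let $\mathcal Q:=\langle1,\wp,\wp^2\rangle\,\varpi^2$ be the space of even quadratic differentials that are regular away from $O$ and have order at least $-2$.

\begin{lemma}\label{Lline}
Let $E$ be generic and let $v$ be an oper of positive level. Every nonzero $q\in\mathcal Q$ with $\theta_v(q)=0$ has order $-2$. Hence $\mathcal Q\cap\ker\theta_v$ has dimension at most $1$.
\end{lemma}
\begin{proof}
Order $0$ is excluded by Lemma \ref{Lorder}, and order $2$ by Lemma \ref{Lcot} and (O1).
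\end{proof}

\begin{lemma}\label{Lone}
\begin{itemize}
\item[(i)] If $E$ is generic, a quadratic differential of order $-2$ is exact for at most one oper of level $1$.
\item[(ii)] The double covering of $\mcM_{1,1}$ formed by the opers of level $1$ and color $4$ has a branch point.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Take the Weierstrass curve over $k(g_2,g_3)$. An oper $v$ of even color $\mu$ is given by an operator $\partial^2-U$ with $U=\frac{\mu^2-1}{4}\wp+B$, and
\[
\mfg_v=\{f\partial\mid\partial^3f=4U\partial f+2(\partial U)f\}.
\]
By (O4) and Lemma \ref{Ldigit}, $B$ has degree $\mu/2$ over $k(g_2,g_3)$.

Choose an odd parameter $z$ with $\wp=z^{-2}+O(z^2)$ and $\varpi=(1+O(z^4))dz$. Suppose that $q=(z^{-4}+q_3z^{-3}+q_2z^{-2}+\cdots)\varpi^2$ is $v$-exact. Then $\mu\neq2$ by Lemma \ref{Lorder}. Let $\phi$ be a chart of order $\mu$. Symmetrizing $\phi\partial_\phi$ under $-1$ gives an element $\xi=(z+\beta z^3+\cdots)\partial$ of $\mfg_v$. The differential equation gives $\beta=2B/(4-\mu^2)$, and $\mathrm{Res}_O(q\xi)=0$ gives $\beta=-q_2$. So $q$ determines $\beta$, hence its degree $\mu/2$, and hence $B$.

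(ii) The covering is connected and \'etale at the cusp, and $\Mb_{1,1}$ is simply connected.
\end{proof}

\subsection{The Klein bundle}\label{SSKlein}
Write $E$ as a double covering of the $\mathsf x$-line branched at $e_1,e_2,e_3,\infty$, and put $f_i:=\sqrt{\mathsf x-e_i}$. These functions live on the covering $[2]:E\to E$. Embed its group in $\PGL_2$ as the Klein four-group, and let $P_E$ be the associated flat $\mbP^1$-bundle, trivialized at $O$. Its adjoint bundle $\mcA$ is the sum of the three line bundles of order $2$. So $H^0(\mcA)=H^1(\mcA)=0$.

Identify $\mathfrak{sl}_2$ with $K^3$ by an orthonormal eigenbasis of the Klein group. For $A\in\mathfrak{sl}_2$, the unique section of $\mcA\otimes\Omega(O)$ with residue $A$ is
\[
\sigma_A=(A_1f_1,A_2f_2,A_3f_3)\,\varpi ,
\]
with $\varpi$ suitably normalized. This is the one-site Lax matrix of the XYZ Gaudin model (cf.~\cite{SkTa}). In the parameter $z=\mathsf x^{-1/2}$, with $J:=\mathrm{diag}(e_1,e_2,e_3)$, we have
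\begin{equation}\label{Eexp}
\sigma_A=\big(Az^{-1}-\tfrac12(JA)z+O(z^3)\big)\varpi,\qquad \varpi=(1+O(z^2))\,dz .
\end{equation}

Let $c_1^2=e_2-e_3$, $c_2^2=e_3-e_1$ and $c_3^2=e_1-e_2$. The vector $(c_if_i)_i$ is isotropic, so it defines a section $s_E$ of $P_E$. On the covering, $s_E$ is an even map of degree $2$ onto the isotropic conic. So it is ramified exactly over $O$. Hence $s_E$ defines the oper of color $2$ at every level, on every $E$.

Now let $u$ be any oper of level $j\geq1$ on $(E,O)$, and form $(P,y)$ using the even representative $\mu\in(0,Q)$ of its color. The charts define a section $s$ of the pull-back of $P$ to $E$. Its derivative vanishes only at $O$, to order $\mu-1$, so $s^2=\mu-1$. If a section of $P$ has self-intersection $e$, its pull-back meets $s$ in $(\mu-1+Qe)/2$ points. So $e$ is odd and positive. By Atiyah's classification (cf.~\cite{Ati}) there is only one such ruled surface. Thus
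\[
P\cong P_{E^{(j)}} .
\]
Since $H^1(\mcA)=0$, this also holds over a discrete valuation ring.

From now on $\sigma_A$ and $J$ refer to $E^{(j)}$. Let $\mfb\subset\mathfrak{sl}_2$ be the stabilizer of $y$, and let $n$ span its nilradical. By Lemma \ref{Lconn}, {\it the children of $u$ are the elements $S\in\mfb$ for which $\nabla_S:=d+\sigma_S$ has zero $p$-curvature}. We define $\nu(S)$ by $[S,n]=\nu(S)n$.

If $\phi=w^\mu$ is a chart, the Higgs field $(a_0+a_1\phi+a_2\phi^2)\partial_\phi\cdot(dw/w)^Q$ has order
\begin{equation}\label{Eord}
\min\{Q\ord_Wa_0-\mu,\ Q\ord_Wa_1,\ Q\ord_Wa_2+\mu\},\qquad W=w^Q .
\end{equation}
So the Higgs fields that are regular away from $O$ and have positive order are the multiples of $\sigma_n$. If $E$ is generic, $\theta_u(\varpi^2)$ is a nonzero multiple of $\sigma_n$, by Lemma \ref{Lcot}. We call $u$ {\bf very stable} if $\sigma_n$ is not nilpotent, that is, if $(Jn,n)\neq0$.

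\begin{lemma}\label{Lfinite}
Let $u$ be a section of $\Op_j$, $j\geq1$, over the strict henselization of $\mcM_{1,1}$ at an ordinary curve. Suppose that $u$ is very stable at the closed point. Then the scheme of children of $u$ is finite and flat, and its connected components have degree less than $p$. The part with $\nu=1$ is \'etale and consists of very stable opers.
\end{lemma}
\begin{proof}
Put $\xi:=\sigma_n/\varpi$. On each line $S+an$, the $p$-curvature is a polynomial in $a$ with leading term $a^p\xi^p$, and $\xi^p\neq0$ at the closed point. Hence the fibers are finite, and every generic child is integral. By Lemma \ref{Lconn} and (O1), the scheme of children is finite and flat. For $\nu\neq1$, the degree is less than $p$ by Lemma \ref{Ldigit}.

Let $S$ be a child with $\nu(S)=1$. By \eqref{Eexp}, $\nabla_S\xi$ has no pole, so it vanishes. Write $\partial^p=h\partial$, where $h\neq0$ by ordinarity. The $p$-curvature of $\nabla_{S+an}$ is then $a^p\xi^p-ah\xi$. Since $\xi^p$ is a nonzero constant multiple of $\xi$, this has $p$ distinct roots. So this part is \'etale. Finally, the horizontal element $\xi$ lies in $\mfg_S$. Thus $\xi\cdot\varpi^{pQ}$, viewed on $E$, is a non-nilpotent Higgs field of positive order for the child $S$.
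\end{proof}

\begin{lemma}\label{Lprop}
Let $E$ be generic, and let $\sigma_A\neq0$ be exact for a child $S$. Then $\nu(S)\neq0$, $\mfb\cap A^\perp=KS$, and $S$ determines $A$ up to a scalar.
\end{lemma}
\begin{proof}
If $\nu(S)=0$, then $S=0$ and the horizontal sections span $\mcA$ at $O$. Taking residues would give $A=0$. So $\nu(S)\neq0$. By the local normal form, some horizontal section takes the value $S$ at $O$. Taking its residue against $\sigma_A$ gives $(A,S)=0$. By Lemma \ref{Lcot}, $\sigma_n$ is not exact. So the exact elements form a proper subspace of the plane $S^\perp$, and $A\notin Kn=\mfb^\perp$.
\end{proof}

\begin{prop}\label{Ptail}
Let $E$ be generic, let $u$ be an oper of level $j\geq0$, and let $v$ be a child of $u$ with trivial color. Put $m:=2$ if $j=0$ and $m:=Q-1$ otherwise. Let $\sigma\in\mcH_u$ be nonzero, regular away from $O$, of order at least $-m$, and $v$-exact. Then $\sigma$ is not exact for any other child of $u$.
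\end{prop}
\begin{proof}
If $j=0$, the orders $0,\pm1$ are excluded by Lemma \ref{Lorder} and the order $2$ by Lemma \ref{Lcot}. So Lemma \ref{Lone} applies.

Let $j\geq1$. Then $\mu=Q-1$ and $\nu(v)=1$. In \eqref{Eord}, take for $w$ a chart of $v$. The functions $a_0,a_1$ are regular, and $a_2$ has at most a simple pole. Such a pole would contribute the exponent $-1$, which is excluded by Lemma \ref{Lorder}. Hence $\sigma=\sigma_A$ for some $A$.

Suppose that $\sigma$ is exact for a child $v'$. By Lemma \ref{Lprop}, a Galois automorphism fixing $v'$ fixes the line $K\sigma$. It therefore fixes $v$, the only element of $\mfb\cap A^\perp$ with $\nu=1$. By Lemma \ref{LIgusa}, $v$ has $p$ conjugates over the field of definition of $u$. So $v'$ has at least $p$ conjugates. Lemma \ref{Ldigit} gives $\nu(v')=1$, and hence $v'=v$.
\end{proof}

\subsection{A cubic covering}\label{SScubic}
Let $E_t$ be the Legendre curve, with $(e_1,e_2,e_3)=(0,1,t)$. Let $u$ be its oper of level $j\geq1$ and color $2$, and put $T:=t^Q$. Then
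\[
J=\mathrm{diag}(0,1,T),\qquad n=(c_1,c_2,c_3),\qquad (c_1^2,c_2^2,c_3^2)=(1-t,\,t,\,-1).
\]
Since $(Jn,n)=t-T$, the oper $u$ is very stable exactly when $t\notin\mbF_Q$.

\begin{lemma}\label{Lcubic}
For generic $t$, the children of $u$ with $\nu=-2$ are
\[
S=\gamma\cdot\big(xn-(0,c_2,tc_3)\big),
\]
where $\gamma$ is independent of $x$ and is a unit for $t\neq0,1,\infty$, and $x$ is a root of
\[
f(x):=t(x-1)(x^2-2x+t)-T(x-t)(x^2-2tx+t).
\]
The cubic $f$ is irreducible over $k(t)$. Its discriminant has a simple zero at some $t_0$ such that $E_{t_0}$ is ordinary, $t_0\notin\mbF_Q$, and (if $j\geq2$) $t_0\notin\mbF_{Q/p}$.
\end{lemma}
\begin{proof}
The isotropic lines other than $Kn$ are spanned by
\[
n(x)=\big(c_1(x^2-t),\ c_2(x^2-2x+t),\ c_3(x^2-2tx+t)\big).
\]
An element $S\in\mfb$ with $\nu=-2$ has eigenvalue $-1$ on $y$, and eigenvalue $1$ on the line $y^*$ killed by some $n(x)$. It is orthogonal to $n$ and $n(x)$. So it is a multiple of $\frac12n'(x)=xn-(0,c_2,tc_3)$, a vector of square length $t(1-t)$. This gives the stated form of $S$.

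If $\nabla_S$ has zero $p$-curvature, it has a formal horizontal vector $z^{-1}(\psi_0+\psi_1z+\cdots)$ with $\psi_0$ spanning $y^*$. By \eqref{Eexp}, the equation for $\psi_2$ is solvable only if $JS$ preserves $y^*$. This says that $(Jn'(x),n(x))=0$, which is $f(x)=0$. By Lemma \ref{Ldigit} there are three children, so all three roots occur.

Expanding, we find
\begin{gather*}
f=(t-T)x^3-3t(1-T)x^2+t(2+t-T-2tT)x-t^2(1-T),\\
\mathrm{disc}(f)=4t^3(t-1)^3\,\delta,\qquad \delta:=t(2T-1)^3+T(T-2)^3 .
\end{gather*}
As a polynomial in $t$, $\delta$ has degree $4Q$ and derivative $(2T-1)^3$. It does not vanish when $T=1/2$. So it has $4Q$ simple roots. Fewer than $Q+Q/p+p$ values are excluded in the statement, so $t_0$ exists.

If $f$ had a linear factor over $k[t]$, then $\mathrm{disc}(f)$ would be a square times the discriminant of the quadratic cofactor. The latter has degree at most $2(Q+2)$ in $t$. But $\mathrm{disc}(f)$ has $4Q-2>2(Q+2)$ simple roots. Hence $f$ is irreducible.
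\end{proof}

\begin{rema}\label{Rfin}
At every $t\in\mbF_Q\setminus\{0,1\}$, one root of $f$ has a simple pole. So $\Op_N\to\Mb_{1,1}$ is not finite for $N\geq2$.
\end{rema}

We fix $t_0$ as in Lemma \ref{Lcubic}. We call the children with $\nu=-2$ {\bf cubic}. For $j\geq2$, a {\bf companion} of $u$ is a child with $\nu=1$ of the parent of $u$. For $j=1$, it is an oper of level $1$ with trivial color. Companions are siblings of $u$, of color $\pm(Q/p-2)$. By Lemmas \ref{Lfinite} and \ref{LIgusa}, they form a finite \'etale scheme near $t_0$ and are very stable there. (For $j=1$, the required non-nilpotent Higgs field is $\phi\partial_\phi\cdot\varpi^p$.)

\begin{prop}\label{Pcubic}
Let $t$ be generic, let $v$ be a cubic child of $u$, and let $q\in\mathcal Q$ be nonzero with $\theta_v(q)=0$.
\begin{itemize}
\item[(i)] $\theta_u(q)$ is nonzero, and it is not exact for any other child of $u$.
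\item[(ii)] $\theta_{u'}(q)\neq0$ for every companion $u'$.
\end{itemize}
\end{prop}
\begin{proof}
(i) By Lemmas \ref{Lline} and \ref{Lorder}, $\theta_u(q)$ has order $-2$. By \eqref{Eord}, it equals $\sigma_A$ for some $A\neq0$. Let $S$ correspond to $v$. By Lemma \ref{Lprop}, any child for which $\sigma_A$ is exact has the form $aS$ with $a\in\mbF_p^\times$.

Since $f$ is irreducible, there is a place over a point of $\mbF_Q\setminus\{0,1\}$ at which the root $x$ defining $S$ has a pole of the same order as $1/(t-T)$. Choose a vector $n^*\equiv n \pmod{t-T}$ whose coordinates have squares $1-T,\,T,\,-1$. Then $S=\gamma xn^*+S_0$ with $S_0$ integral. The field $\sigma_{n^*}$ is nilpotent. Its kernel is the section $s_{E^{(j)}}$, whose reduction is not horizontal for $d$.

At the generic point of the special fiber, choose a frame adapted to this section. Then
\[
\nabla_{aS}=d+\begin{pmatrix}h_1&h_2\\ \kappa_0+a\kappa_1&-h_1\end{pmatrix}\varpi ,
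\]
where $h_1$ and $\kappa_1$ are integral, $\kappa_0$ is a unit, and $h_2$ is not integral. Here $\kappa_0$ and $\kappa_1$ do not depend on $a$.

Suppose that $\kappa_0+a\kappa_1$ is a unit. Conjugating by a constant diagonal matrix, we give both off-diagonal entries the same negative valuation. The leading coefficient of the connection matrix is then not nilpotent. Its $p$-th power is the leading coefficient of the $p$-curvature, which is therefore nonzero. So if $aS$ is a child, then $\kappa_0+a\kappa_1$ reduces to zero. This holds for at most one $a$, and hence $a=1$.

(ii) Since $f$ is irreducible, some inertia element over $t_0$ moves $v$ to another child $v'$ of $u$. This element fixes $u'$. If $\theta_{u'}(q)=0$, it fixes the line $Kq$ by Lemma \ref{Lline}. Then $\theta_{v'}(q)=0$, contrary to (i).
\end{proof}

\section{Construction of a transposition}\label{S4}

We now place the branch point of \S\,\ref{S3} on an elliptic tail of a curve of genus $g$.

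\subsection{A simple branch divisor}

\begin{prop}\label{Ptrans}
For each $j\geq0$ there are a vertex $\alpha\in T_j$ and an element $\tau$ of an inertia group at a divisor of $\mcM_g$ such that $\tau$ fixes $\alpha$ and acts on its children as a transposition. If $j\geq1$, then $\tau$ also fixes a sibling $\alpha'\neq\alpha$ and all the children of $\alpha'$.
\end{prop}
\begin{proof}
For $j\geq1$, we use $t_0$ and $u$ from \S\,\ref{SScubic}, and we call the cubic children {\it special}. For $j=0$, let $t_0$ be a branch point from Lemma \ref{Lone}, (ii), and call the opers of color $4$ special. In both cases, exactly one special child over $t_0$ is a ramification point, and its index is $2$.

{\it Step 1: the degenerate curve.} Let $E_1:=E_{t_0}$. Let $(E_2,O,x_3,\dots,x_g)$, $E_3,\dots,E_g$ be a geometric generic point of $\mcM_{1,g-1}\times\mcM_{1,1}^{g-2}$. Form a stable curve $X_0$ by gluing the origin of $E_1$ to that of $E_2$, and the origin of $E_i$ to $x_i$ for $i\geq3$. Let $\mcO$ be the strict henselization of $\Mb_g$ at $X_0$. It has regular parameters $t-t_0,s_2,\dots,s_g$, where $s_2$ smooths the first node and $s_i$ smooths $x_i$.

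Let $\alpha$ be the oper of level $j$ on $X_0$ given by $u$ on $E_1$ and $E_2$, and by opers with trivial color on the other $E_i$. For $j\geq1$, define $\alpha'$ by replacing $u$ with companions on $E_1$ and $E_2$. By (O1) and (O2), $\Op_j$ is \'etale over $\Mb_g$ at $\alpha$ and $\alpha'$, and $\Op_{j-1}$ is \'etale at their common parent. So they extend over $\mcO$ and give siblings in $T_j$.

Consider the $\mcO$-scheme of children of $\alpha$, or of $\alpha'$. It is regular by (O1). By (O2) and Lemma \ref{Lfinite} (or (O4) if $j=0$), its restriction to $s_2=\dots=s_g=0$ is finite and flat. By (O1), the degree of this restriction is the generic number of children. A quasi-finite morphism between smooth stacks of equal dimension is flat. Hence the part of our scheme that is finite over $\mcO$ contains the whole generic fiber. Each connected component of this part has the same degree as the corresponding component on $E_1$, and this degree is less than $p$.

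Let $v$ be the child of $\alpha$ on $X_0$ given by the ramified special child on $E_1$, a special child on $E_2$, and children with trivial color on the other $E_i$. Its component is $Z=\mathrm{Spec}\,\mcO[\sqrt h]$, where $h$ is a unit times $t-t_0$ modulo $(s_2,\dots,s_g)$. Thus $h,s_2,\dots,s_g$ are regular parameters. Let $\eta$ be the generic point of $h=0$; it lies over a divisor of $\mcM_g$. It suffices to show that any component $Z'$ of the children of $\alpha$ or $\alpha'$ that is ramified over $\eta$ equals $Z$. Let $v'$ be the closed point of such a $Z'$.

{\it Step 2: the conormal vector.} Regard $q:=dh$ as a relative quadratic differential on the stable curve over $\mcO$. On $X_0$, its restriction to $E_1$ is a nonzero multiple of $\varpi^2$.

Let $\zeta$ be a ramified point of $Z$ or $Z'$ over $\eta$. Since the degrees are less than $p$, the residue extension is separable. So the ramification index exceeds $1$, and the pull-back of $dh$ vanishes at $\zeta$. By Lemma \ref{Lcot},
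\begin{equation}\label{Ekill}
\theta_\zeta(q)=0 .
\end{equation}

{\it Step 3: specialization.} We specialize the two ramified points simultaneously, along two discrete valuation rings. The first leads to a point over the generic point of $h=s_3=\dots=s_g=0$; it is omitted if $g=2$. The curve there is $C\cup E_3\cup\dots\cup E_g$, with $C$ smooth of genus $2$ and with generic tails. The second leads to the closed point, and $C$ degenerates to $E_1\cup E_2$.

The restriction $q_C$ of $q$ to $C$ is nonzero. By \eqref{Ekill} and Lemma \ref{Lspec}, it is killed by the maps $\theta$ of both opers on $C$. The oper coming from $Z$ has trivial color at $x_i$, so the order of $q_C$ at $x_i$ is neither $0$ nor $1$, by Lemma \ref{Lorder}. Thus $q_C$ is regular on $C$. It is therefore invariant under the hyperelliptic involution, which specializes to $-1$ on $E_1$ and $E_2$.

The leading term of $q_C$ on $E_1$ has order $2$ at the node. By Lemma \ref{Lspec}, its leading term $q_2$ on $E_2$ satisfies
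\begin{equation}\label{Eq2}
q_2\in\mathcal Q,\qquad \theta_{v|_{E_2}}(q_2)=0,\qquad \theta_{v'|_{E_2}}(q_2)=0 .
\end{equation}
By Lemma \ref{Lline}, $q_2$ has order $-2$. Up to a scalar, it is defined over the algebraic closure of the field of moduli of $(E_2,O)$.

{\it Step 4: children of $\alpha$.} Suppose that $v'$ is a child of $\alpha$. On the curve over $\eta$, the Higgs field $\sigma:=\theta_\alpha(q)$ is a regular $m$-differential, with $m$ as in Proposition \ref{Ptail}. By \eqref{Ekill}, it is exact for both ramified children.

The field $\theta_u(q_2)$ is nonzero; for $j\geq1$ this is Proposition \ref{Pcubic}. It does not vanish at the points $x_i$, since these are generic on $E_2$. By Lemma \ref{Lspec}, the leading term $\sigma_C$ does not vanish at $x_i$ either, so it has order $m$ there. Hence the leading term of $\sigma$ on $E_i$ $(i\geq3)$ has order at least $-m$. By Proposition \ref{Ptail}, the two children agree on these tails.

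Consequently $v$ and $v'$ agree on $E_3,\dots,E_g$. In particular, $v'$ has trivial color at each $x_i$, so $v'|_{E_2}$ is a child of $u$ on $(E_2,O)$. By \eqref{Eq2} and Proposition \ref{Pcubic}, (i) (or Lemma \ref{Lone} if $j=0$), it equals $v|_{E_2}$. So $v'|_{E_1}$ is special. It is a ramification point because $Z'$ has degree greater than $1$. Therefore $v'=v$ and $Z'=Z$.

{\it Step 5: children of $\alpha'$.} Suppose that $v'$ is a child of $\alpha'$, and let $u'=\alpha'|_{E_2}$. By Proposition \ref{Pcubic}, (ii), the field $\sigma':=\theta_{u'}(q_2)$ is nonzero. It is regular away from $O$, and it is $v'|_{E_2}$-exact by \eqref{Eq2}.

By Lemma \ref{Lorder}, its order is at least $-2$, is nonzero, and is congruent to $0$ or $\pm(Q/p-2)$ modulo $Q$. For $j\geq2$ this forces the order to be positive. For $j=1$ the only other possibility is $-1$. This is excluded because $u'$ and $q_2$, and hence $\sigma'$, are invariant under $-1$.

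Thus $\sigma'$ is a nonzero multiple of $\theta_{u'}(\varpi^2)$, by \S\,\ref{SSKlein}. It follows that $\theta_{v'|_{E_2}}(\varpi^2)=0$. This contradicts Lemma \ref{Lcot}, since $\Op_{j+1}$ is \'etale over the generic point of $\mcM_{1,g-1}$. This completes the proof.
\end{proof}

\section{Proofs of the main theorems}\label{S5}

It remains to combine Propositions \ref{Pprim} and \ref{Ptrans} with some group theory.

\subsection{Proof of Theorem \ref{ThA}}\label{SSA}
A primitive group containing a transposition is the full symmetric group. This proves (i) and (ii).

We prove (iii) by induction. Let $N=j+1\geq2$, and let $\Lambda$ be the kernel of $G_{j+1}\to G_j$. Let $I\subseteq T_j$ be the full set of siblings containing the vertices $\alpha,\alpha'$ of Proposition \ref{Ptrans}. By (i) or by induction, $G_j$ contains the group $\mfA(I)$, acting trivially on $T_j\setminus I$.

{\it Claim: some element of $\Lambda$ has signs that are not constant on $I$.} Suppose otherwise. For $i\in I$, let $\mathrm{Or}(i)$ be the two-element set of orderings of the children of $i$ modulo even permutations. The set $\big(\prod_{i\in I}\mathrm{Or}(i)\big)/\{\pm1\}$ is a torsor under $\mbF_2^I/\mbF_2$, and $\Lambda$ acts trivially on it. So the stabilizer of $I$ in $G_j$ acts on it.

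The pointwise stabilizer of $I$ acts by translations and commutes with $\mfA(I)$. Since $\sharp I\geq5$, the group $\mfA(I)$ has no nonzero invariants in $\mbF_2^I/\mbF_2$. Hence the action factors through $\mfS(I)$.

For $i\neq i'$, let $\chi_{ii'}$ be the character by which $\mfS(I\setminus\{i,i'\})$ acts on $(\mathrm{Or}(i)\times\mathrm{Or}(i'))/\{\pm1\}$. The element $\tau$ shows that $\chi_{\alpha\alpha'}$ is nontrivial. So every $\chi_{ii'}$ is the sign character. But $\chi_{ii'}\chi_{i'i''}\chi_{ii''}=1$ on the permutations fixing $i,i',i''$, and these include a transposition. This contradiction proves the claim.

By (i) and (ii), any two siblings in $T_j$ therefore receive different signs from some element of $\Lambda$. The projection of $\Lambda$ to each factor $\mfS_D$ is a normal subgroup containing an odd element, so it is $\mfS_D$. By Goursat's lemma, the projection to a pair of factors either contains $\mfA_D\times\mfA_D$ or is the graph of an isomorphism.

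The second alternative defines a $G_j$-invariant equivalence relation on $T_j$. Isomorphisms preserve signs, so distinct siblings are inequivalent. If a vertex of $I$ were equivalent to a vertex outside $I$, applying $\mfA(I)$ would give two equivalent siblings. So the first alternative always holds. Thus $[\Lambda,\Lambda]$ is a subgroup of a product of nonabelian simple groups $\mfA_D$ which surjects onto every pair of factors. Such a subgroup is the whole product.

Finally, take a sign vector of $\Lambda$ that is not constant on $I$. Adding its image under a suitable $3$-cycle in $\mfA(I)$ gives a vector supported on exactly two siblings. Its conjugates generate all the sign vectors described in (iii). \qed

\subsection{Proof of Theorem \ref{ThB}}\label{SSB}
Let $H$ be the scheme of tricanonically embedded smooth curves of genus $g$. It is a torsor over $\mcM_g$ under a connected group. So $G_N$ is the image of the absolute Galois group of $L:=k(H)$. Let $X$ be the universal curve over $L$, and let $L_1/L$ be the field of definition of all its theta characteristics. This extension is Galois and unramified over $\mcM_g$.

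We use the following results of \cite{KoWa} (cf.~Theorem A there and the discussion preceding it). After a theta characteristic is chosen, Cartier descent embeds $T_N$ in $SU_{X^{(N)}}$. Reduction of level corresponds to the Verschiebung, and the tangent maps of the two are identified. Moreover, $\deg\Ver_1=D$.

Take $\alpha,\alpha'\in T_1$ and $\tau$ from Proposition \ref{Ptrans} with $j=1$, and put $L_2:=L_1(\alpha,\alpha')$. Consider $\Ver_N$ for the generic curve $X^{(1)}$ over $L_2$. The descendants of $\alpha$ in $T_{N+1}$ are $D^N$ distinct points of one fiber, and $\Ver_N$ is \'etale at each of them. As its degree is $D^N$, its \'etale locus is finite over a neighborhood of the point $\alpha$. The same holds for $\alpha'$.

Let $\widetilde\Gamma_N$ be the arithmetic monodromy group over $L_2$. The two rational points give homomorphisms $\Gal(L_2^{\mathrm{sep}}/L_2)\to\widetilde\Gamma_N$, which describe the actions on the descendants of $\alpha$ and of $\alpha'$. Their composites to $\widetilde\Gamma_N/\Gamma_N$ have the same kernel, since this quotient is the Galois group of the constant field extension. Consequently, {\it an element acting trivially on the descendants of $\alpha'$ acts on those of $\alpha$ through $\Gamma_N$.} Applying this to $\tau$, we see that $\Gamma_1$ contains a transposition.

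The image of $\Gal(L_1^{\mathrm{sep}}/L_1)$ in $G_{N+1}$ is normal. It contains the inertia element of Proposition \ref{Ptrans} for $j=N$. Taking commutators with the factor $\mfA_D$ at the vertex concerned, we see that it contains that factor. By conjugation it contains $\mfA_D^{\,T_N}$. The factors below $\alpha$ fix $\alpha$, $\alpha'$ and all the descendants of $\alpha'$. Hence their product lies in $\Gamma_N$. \qed

\subsection{Proof of Theorem \ref{ThC}}\label{SSC}
We follow the fixed-point method of \cite{Odo} and \cite{JKMT}. Choose an element uniformly from a coset of $G_N$, or of a group containing $\Gamma_N$, in the automorphism group of the corresponding tree. Let $Z_i$ be its number of fixed vertices at depth $i$.

Condition on the action at depth $i$ and on the cosets of the alternating groups at the next step. By Theorems \ref{ThA} and \ref{ThB}, the permutations of the children of the fixed vertices are then independent and uniform in these cosets. An alternating group of degree at least $5$ is $3$-transitive. So the number $Z$ of fixed points of such a permutation has its first three factorial moments equal to $1$. For $0\leq x\leq1$, the Bonferroni inequality gives
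\[
\mathbb E(1-x)^{Z}\geq1-x+\tfrac{x^2}{2}-\tfrac{x^3}{6}\geq1-\psi(x),\qquad \psi(x):=x-\tfrac{x^2}{3}.
\]
Hence $\mathbb E(1-x)^{Z_{i+1}}\geq\mathbb E(1-\psi(x))^{Z_i}$. Since $1/\psi(x)\geq1/x+1/3$, we obtain
\[
\mathrm{Prob}(Z_N>0)\leq\psi^{\circ N}(1)\leq\frac{3}{N+3}.
\]

All our moduli spaces are defined over $\mbF_p$. By Lang's theorem, counting points of $H$ amounts to the weighted count of curves. Now apply the Chebotarev density theorem to $\Op_N$ over $H$, and to $\Ver_N$ over the relative moduli space of stable bundles on $H$. In both cases, the proportion of $\mbF_{p^m}$-points that have a rational preimage is at most $3/(N+3)+o(1)$. This proves (i).

Let $\mathcal E$ be a stable bundle over $\mbF_{p^m}$ with $F_X^{l*}\mathcal E\cong\mathcal E$, where $l\geq1$. Then $\mathcal E':=F_X^{(l-1)N*}\mathcal E$ satisfies $F_X^{N*}\mathcal E'\cong\mathcal E$. In particular, $\mathcal E'$ is stable. Its base change to $X^{(N)}$ is a rational preimage of $\mathcal E$ under $\Ver_N$. So the upper limit of the proportion in (ii) is at most $3/(N+3)$ for every $N$, and hence it is $0$. \qed

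\end{document}
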